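\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathscr{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}

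\begin{document}

\title[Large deviations in four and more dimensions]{Large deviations for the renormalised stochastic Allen--Cahn equation in four and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic Allen--Cahn equation on the $d$-dimensional torus, forced by a noise of intensity $\sqrt\eps$ which is white in time and correlated on scale $\delta$ in space. For $d\ge4$, a large deviation principle in the joint limit $\eps,\delta\to0$ was known when $\eps\delta^{2-d}\to0$, a regime in which no renormalisation is needed. We find the exact range of validity. The mass counterterm can be chosen so that the large deviation principle holds with the formal Freidlin--Wentzell action if and only if $\eps\log\delta^{-1}\to0$ for $d=4$, and if and only if $\eps\delta^{4-d}\to0$ for $d\ge5$. The proof is a renormalisation group analysis of the expectation of the solution, viewed as a function of the initial datum.
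\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the small noise behaviour of
\begin{equation}\label{e:AC}
\partial_t u=\Delta u+\nu u-u^3+\sqrt\eps\,\xi_\delta\;,\qquad u(0)=u_0\in\CC(\T^d)\;,
\end{equation}
on the unit torus $\T^d$, $d\ge3$. Here $\xi_\delta=\rho_\delta*\xi$ is the spatial convolution of a space-time white noise $\xi$ with the periodisation $\rho_\delta$ of $\delta^{-d}\rho(\cdot/\delta)$, where $\rho\in\CC_c^\infty(\R^d)$ and $\int\rho=1$. We let $\eps$ and $\delta=\delta(\eps)$ tend to zero together. Given $C\in\R$, we ask whether the constant $\nu=\nu_\eps$ can be chosen so that the solutions satisfy a large deviation principle with rate $\eps$ and rate function
\begin{equation}\label{e:rate}
\II_C(u)=\frac12\int_0^T\!\!\int_{\T^d}\big(\partial_tu-\Delta u-Cu+u^3\big)^2\,dx\,dt\;.
\end{equation}

In one dimension one may take $\delta=0$ and $\nu=C$, as shown by Faris and Jona-Lasinio \cite{FJL}. Cerrai and Freidlin \cite{CF} obtained functionals of the form \eqref{e:rate} in every dimension, as $\Gamma$-limits of the rate functions for fixed $\delta$. Our starting point is the work of Hairer and Weber \cite{HW}. Using regularity structures \cite{Hai}, they proved that for $d\in\{2,3\}$ the answer is positive for every choice of $\delta(\eps)\to0$. They left open whether any large deviation principle holds for $d\ge4$, even if $\eps\ll\delta^{d-2}$. Cerrai and Debussche \cite{CD} answered this for noise that is white in time, and for polynomial nonlinearities of any odd degree. Their condition is $\eps\delta^{2-d}\to0$ in the periodic case. It makes the stochastic convolution pointwise small, so that $\nu=C$ suffices. The result of \cite{HW} has also been extended to general subcritical equations \cite{BHT}.

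For $d\ge4$ the equation is not subcritical, and we know of no large deviation result, or even law of large numbers, for \eqref{e:AC} with a diverging counterterm. Ferdinand \cite{Fer} recently constructed local solutions in $d=4$ for a model with many components and a cubic term of the opposite sign. Piernot and Ying \cite{PY} treat the Allen--Cahn equation with supercritical random initial data, and single out renormalisation as the obstacle to treating additive noise in $d\ge5$.

Our main result, Theorem~\ref{thm:main1}, settles the question in all these dimensions. Set
\[
B_\delta=1\quad(d=3)\;,\qquad B_\delta=\log\delta^{-1}\quad(d=4)\;,\qquad B_\delta=\delta^{4-d}\quad(d\ge5)\;.
\]
Constants $\nu_\eps$ for which the large deviation principle with rate function $\II_C$ holds, for every $u_0$, exist \emph{if and only if}
\begin{equation}\label{e:cond}
\lim_{\eps\to0}\eps B_{\delta(\eps)}=0\;.
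\end{equation}
The topology is that of $\CC([0,T],\CC^\eta)$ with $\eta<1-d/2$, as in \cite{HW}. If \eqref{e:cond} fails, then so does the law of large numbers, for every choice of $\nu_\eps$ and every $u_0\ne0$. Compared with \cite{CD}, the admissible noise strength gains a factor $\delta^{-2}$ for $d\ge5$. For $d=4$ the restriction $\delta\gg\sqrt\eps$ is replaced by $\delta=e^{-o(1/\eps)}$. As a by-product, Theorem~\ref{thm:main2} treats the equation without counterterm when $\eps\delta^{2-d}$ has a finite limit, extending the second main result of \cite{HW} to all dimensions.

\begin{remark}
The quantity $\eps B_\delta$ is the size of the bubble diagram, so \eqref{e:cond} is a form of the Ginzburg criterion for mean-field behaviour; compare \cite{Aiz}. Our counterterm is defined implicitly, and we only compute its leading order. The noise in \cite{HW} is also mollified in time, and distributional initial data are allowed there. We consider neither extension. The case $d=3$ is included because the proof covers it at no cost.
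\end{remark}

The proof in \cite{HW} rests on the continuity of the solution as a function of a model. This is not available here, since for $d\ge4$ even a forcing in $L^2$ is too rough for the subcritical theory. Moreover, for $d\ge5$, condition \eqref{e:cond} allows the noise to be large in many small regions. We therefore work with the \emph{mean flow} $U_t$, which maps an initial datum to the expectation of the solution at time $t$. Deterministic bounds on the derivatives of $U_t$, uniform in the initial datum, control the fluctuations of the solution through a martingale representation. In turn, small fluctuations imply that $U_t$ nearly solves a deterministic Allen--Cahn equation with a maximum principle, and this gives back the bounds on $U_t$. We close this loop by induction over time scales.

Several ingredients are borrowed. Extracting relevant and marginal terms scale by scale is the method of the rigorous renormalisation group \cite{GK}, brought to stochastic PDEs by Kupiainen \cite{Kup} and developed by Duch \cite{Duch}. Tuning the mass by nested intervals goes back to Bleher and Sinai \cite{BS}. Martingales of conditional expectations are used across scales in \cite{BBD,DG}, and derivatives with respect to the noise replace diagrammatic expansions in \cite{LOTT}. The final step uses the weak convergence method \cite{BD,BDM}, as does \cite{CD}.

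\subsection{Structure of the article}
Section~\ref{s:trees} introduces the kernels used to dominate derivatives with respect to the initial datum. Section~\ref{s:flow} contains the analysis of the mean flow. The main results are stated and proved in Section~\ref{s:LDP}.

\section{Kernels indexed by trees}\label{s:trees}

In this section and the next, $\eps>0$, $\delta\in(0,1]$ and $T\in(0,T_0]$ are arbitrary, and times are at most $T$. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d,\rho,T_0$, but never on $\eps,\delta,T,\nu$. We set
\begin{equation}\label{e:lambda}
q(t)=\eps(t+\delta^2)^{-d/2}\;,\qquad\lambda=\int_0^Ttq(t)\,dt\;.
\end{equation}
For fixed $T$ one has $\lambda\asymp\eps B_\delta$ as $\delta\to0$.

\subsection{Definitions}
Write $|x|$ for the distance to $0$ in $\T^d$ and $p_t$ for the heat kernel, and let
\[
g_t(x)=t^2\big(\sqrt t+|x|\big)^{-d-4}\;,\qquad\ell_t=\int_0^tg_s\,\frac{ds}{\sqrt s}\;.
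\]
Both kernels decrease in $|x|$ and change by a bounded factor when $|x|$ or $t$ is doubled. We have $\int g_t\asymp1$, and $g_t(x+y)\asymp g_t(x)$ for $|y|\le\sqrt t$. Furthermore $\sqrt t\,g_t\lesssim\ell_t$, and the reverse bound holds for $|x|\ge\sqrt t$. Finally $p_t+\sqrt t\,|\nabla p_t|\lesssim g_t$ and $|\rho_\delta|\lesssim g_{\delta^2}$.

For $r\le s$ we have
\begin{equation}\label{e:3P}
g_r(z-y)\,g_s(z-y')\lesssim g_s(y-y')\big(g_r(z-y)+g_r(z-y')\big)\;.
\end{equation}
This is clear if $|z-y'|\ge|z-y|$. Otherwise, exchanging $y$ and $y'$ increases the left hand side, because $g_r/g_s$ is decreasing. Integrating in $z$ gives
\begin{equation}\label{e:conv}
g_r*g_s\lesssim g_{r+s}\;,\qquad\ell_r*g_s\lesssim\int_0^rg_{\sigma+s}\frac{d\sigma}{\sqrt\sigma}\lesssim\ell_{r+s}
\end{equation}
for all $r,s$. If $r\le s$ and $0\le m\le3$, then $\int|y|^mg_r(y)\,dy\lesssim r^{m/2}$, and $g_r\lesssim(r/s)^2g_s$ outside the ball of radius $\sqrt s$. Hence
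\begin{equation}\label{e:moment}
\big((1\wedge|\cdot|/\sqrt s)^m\,g_r\big)*g_s\lesssim(r/s)^{m/2}g_s\;.
\end{equation}

For a non-empty index set $I$ (all index sets have bounded size) and $y_I=(y_i)_{i\in I}$, put
\[
\CK_t(x;y_I)=\sum_{i\in I}g_t(x-y_i)\sum_{\mathfrak t}\prod_{\{j,l\}\in\mathfrak t}\ell_t(y_j-y_l)\;,
\]
where $\mathfrak t$ runs over the trees with vertex set $I$. We call $i$ the root. Given functions $\psi_i\ge0$, we write
\[
\CK_t^I(x)=\CK_t[\psi_I](x)=\int\CK_t(x;y_I)\prod_{i\in I}\psi_i(y_i)\,dy_I\;,
\]
with the convention $\CK_t^\emptyset=t^{-1/2}$. For $I\neq\emptyset$ we have $\CK_t^I=g_t*\CW_t^I$, where $\CW^I_t=\CW_t[\psi_I]$ is obtained by integrating over all vertices but the root. It increases with $t$, and $\CW_t^{\{i\}}=\psi_i$. Cutting an edge at the root shows that, for $|I|\ge2$,
\begin{equation}\label{e:rec}
\CW_t^I\asymp{\sum}'\,\CW_t^J\,(\ell_t*\CW_t^{J'})\;,
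\end{equation}
where $\sum'$ runs over the ordered partitions $I=J\sqcup J'$ into non-empty sets. We also set $\CS_t^I=\sum'\CK_t^J\CK_t^{J'}$.

\subsection{Products and compositions}

\begin{lemma}\label{le:trees}
Let $I=J\sqcup J'=I_1\sqcup\dots\sqcup I_j$, where empty parts are allowed.
\begin{enumerate}
\item[(a)] One has $\sqrt t\,\CK_t^J\CK_t^{J'}\lesssim\CK_t^I$. If $|I|\ge2$ and $\mathfrak m$ is a measure on $(0,t)$ with $\int g_s\,\mathfrak m(ds)\lesssim\ell_t$, for example $ds/\sqrt s$, then $\int g_{t-s}*\CS^I_s\,\mathfrak m(ds)\lesssim\CK^I_t$.
\item[(b)] If no $I_i$ is empty, then $\CK_r[\CK_s^{I_1},\dots,\CK_s^{I_j}]\lesssim\CK^I_{r+s}$.
\item[(c)] If $r\le s$, then $\CK_r[\CK_s^{I_1},\dots,\CK_s^{I_j}]\lesssim(r/s)^{(j-1)/2}\CK^I_s$. One gains another factor $(r/s)^{1/2}$ if the kernel $\CK_r(x;y)$ is multiplied by $1\wedge|y_i-x|/\sqrt s$ for some $i$. If $j\ge2$ and no $I_i$ is empty, then $\CK_s^I$ may be replaced by $\sqrt s\,g_r*\CS^I_s$.
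\end{enumerate}
\end{lemma}

\begin{proof}
For non-empty $J,J'$, \eqref{e:3P} with $r=s$ gives
\[
\CK_s^J\CK_s^{J'}\lesssim g_s*\big(\CW_s^J\,(g_s*\CW_s^{J'})+\CW_s^{J'}(g_s*\CW_s^J)\big)\;.
\]
Part (a) follows from this, \eqref{e:conv} and \eqref{e:rec}. Similarly, \eqref{e:3P} and \eqref{e:conv} give
\[
(g_s*f)\,(\ell_r*g_s*f')\lesssim g_s*\big(f\,(\ell_{r+s}*f')+f'\,(\ell_{r+s}*f)\big)
\]
for $f,f'\ge0$. By \eqref{e:rec} and induction on $j$ we get $\CW_r[\CK_s^{I_1},\dots,\CK_s^{I_j}]\lesssim g_s*\CW^I_{r+s}$, which implies (b).

For (c), integrate out each tree from the leaves to the root, using $g_\sigma*\CK_s^J\lesssim\CK_s^J$ for $\sigma\le s$. Each of the $j-1$ edges contributes $\sqrt r$, and each of the $j-1$ products contributes $s^{-1/2}$ by (a). Leaving the last product unestimated gives the last claim. The extra weight is at most the sum of the corresponding weights along the path from $x$ to $y_i$, and each of these gains $(r/s)^{1/2}$ by \eqref{e:moment}.
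\end{proof}

\subsection{Contractions with the noise}
Write $\rho^y=\rho_\delta(\cdot-y)$ and $\omega(a)=\big(T\wedge(a+\delta^2)\big)q(a)$. Considering $T\le\delta^2$ and $T>\delta^2$ separately, one sees that $\int_0^T\omega\lesssim\lambda$.

\begin{lemma}\label{le:noise}
The following bounds hold.
\begin{enumerate}
\item[(a)] For $h\ge0$, one has $\CK_t[h,\psi_I]\lesssim\|\ell_t*h\|_\infty\,\CK_t^I$.
\item[(b)] If $I=J\sqcup J'$, with empty parts allowed, then
\[
\eps\int\CK_t[|\rho^y|,\psi_J]\,\CK_t[|\rho^y|,\psi_{J'}]\,dy\lesssim\sqrt t\,q(t)\,\CK_t^I\;.
\]
\item[(c)] If $I\ne\emptyset$, $a\le t$, and $\psi_i(\cdot+z)\asymp\psi_i$ for all $i\in I$ and $|z|\le\sqrt a$, then
\[
\eps\int\CK_t[|\rho^y|,\psi_I]^2\,dy\lesssim\omega(a)\,(\CK_t^I)^2\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:leaf}
\CK_t(x;y_0,y_I)\lesssim\CK_t(x;y_I)\Big(\sqrt t\,g_t(y_0-x)+\sum_{i\in I}\ell_t(y_0-y_i)\Big)\;,
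\end{equation}
which implies (a). Given a tree on $\{0\}\cup I$, let $y_i$ be the closest of the neighbours of $y_0$, and reattach all other neighbours to $y_i$. This at most doubles the length of each edge and turns $y_0$ into a leaf, which deals with the terms rooted in $I$. For the terms rooted at $0$ we use in addition
\[
g_t(x-y_0)\,\ell_t(y_0-y_i)\lesssim g_t(x-y_i)\big(\ell_t(y_0-y_i)+\sqrt t\,g_t(x-y_0)\big)\;.
\]
Indeed, $g_t(x-y_0)\lesssim g_t(x-y_i)$ if $|y_0-y_i|\le|x-y_0|\vee\sqrt t$, and otherwise $\ell_t(y_0-y_i)\lesssim\sqrt t\,g_t(x-y_i)$.

If $t\le\delta^2$, then (b) follows from $\int|\rho^y(z)\rho^y(z')|\,dy\lesssim\delta^{-d}$, part (a) with $h=1$, and Lemma~\ref{le:trees}(a). If $t>\delta^2$, then convolution with $|\rho_\delta|$ reproduces the bracket in \eqref{e:leaf} up to a constant. Since $g_t\le t^{-d/2}$ and $\ell_t*\ell_t\lesssim\sqrt t\,\ell_t$, the kernel of the left hand side of (b) is bounded by a multiple of
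\[
\eps\,\CK_t(x;y_J)\,\CK_t(x;y_{J'})\Big(t^{1-d/2}+\sqrt t\sum_{i\in J,\,j\in J'}\ell_t(y_i-y_j)\Big)\;.
\]
The first term is handled by Lemma~\ref{le:trees}(a). In the second we bound the root factor of $J'$ by $t^{-d/2}$, and the edge $\{i,j\}$ joins the two trees into a tree on $I$.

By duality, (c) amounts to a bound on $\CK_t[h,\psi_I]$ for $h=|\rho_\delta|*h_0$ with $h_0\ge0$ and $\|h_0\|_2=1$. By translation invariance and the assumption, this quantity changes by a bounded factor if $h$ alone is shifted by at most $\sqrt a$. We may thus replace $h$ by its average $\bar h$ over such shifts. Young's inequality gives $\|g_\sigma*\bar h\|_\infty\lesssim(\sigma+a+\delta^2)^{-d/4}$. Since $d>2$, it follows that $\eps\|\ell_t*\bar h\|^2_\infty\lesssim\omega(a)$, and we conclude by (a).
\end{proof}

\section{Renormalisation of the mean flow}\label{s:flow}

Let $E=\CC(\T^d)$, and let $\Phi_{s,t}\colon E\to E$ be the random flow of \eqref{e:AC}, with $\Phi_t=\Phi_{0,t}$. It is smooth and order preserving. For a map $O\colon E\to E$ we write $P_tO=\E\,O\circ\Phi_t$, and we set
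\[
X_t=\Phi_t(0)\;,\qquad w_t=\Phi_t-X_t\;,\qquad U_t=\E\,\Phi_t\;.
\]
Call a map \emph{symmetric} if it is odd and commutes with translations and with the reflection $x\mapsto-x$. The law of $\xi_\delta$ is invariant under the corresponding operations. Hence so is the law of $X_t$, the map $U_t$ is symmetric, and $U_t=\E\,w_t$.

\subsection{Norms}
For a possibly random map $O\colon E\to E$ and $0\le k\le5$, let $|O|_{k,t}$ be the least constant such that
\[
\big\|D^kO(\phi)[\psi_1,\dots,\psi_k](x)\big\|_{L^{8/(k\vee1)}(\PP)}\le|O|_{k,t}\,\CK_t[|\psi_1|,\dots,|\psi_k|](x)
\]
for \emph{all} $\phi,\psi_i\in E$ and $x\in\T^d$. From now on $\CK^I_t$ and $\CS_t^I$ are built from the functions $|\psi_i|$, with $I=\{1,\dots,k\}$. Put $\|O\|_t=\max_{k\le4}|O|_{k,t}$. These norms are equivalent at comparable times, and convolution with a kernel bounded by $g_r$, $r\le t$, is a bounded operation. For deterministic maps, Lemma~\ref{le:trees}(a) gives
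\begin{equation}\label{e:alg}
\|OO'\|_t\lesssim t^{-1/2}\|O\|_t\|O'\|_t\;.
\end{equation}
We say that $\HH(\theta,K)$ holds if $|w_t|_{k,t}\le K$ for all $t\in(0,\theta]$ and $0\le k\le5$.

Let $O$ be independent of $\Phi_s$ and let $k\ge1$. Apply the chain rule, condition on $\Phi_s$, and use the inequalities of Minkowski and H\"older. This gives, term by term,
\begin{equation}\label{e:chain}
\big\|D^k(O\circ\Phi_s)[\psi_I]\big\|_{L^{8/k}(\PP)}\le\sum_{\{I_1,\dots,I_j\}}|O|_{j,r}\Big(\prod_i|w_s|_{|I_i|,s}\Big)\,\CK_r[\CK_s^{I_1},\dots,\CK_s^{I_j}]\;,
\end{equation}
where the sum is over the partitions of $I$. Note that no integrability is lost. By Lemma~\ref{le:trees}(b), $\HH(s,K)$ implies
\begin{equation}\label{e:Ps}
\|P_sO\|_{r+s}\lesssim_K(1+s/r)^{1/2}\|O\|_r\;.
\end{equation}

\begin{lemma}\label{le:soft}
There are a constant $K_0$ and a function $K\mapsto K'$, depending only on $d$ and $T_0$, with the following properties.
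\begin{enumerate}
\item[(a)] Given $\eps$, $\delta$ and a bound on $|\nu|$, $\HH(\theta,K_0)$ holds for all small enough $\theta$.
\item[(b)] $\HH(\theta,K)$ implies $\HH(2\theta,K')$.
\item[(c)] If $\|w_t\|_t\le K$ for all $t\le\theta$, then $\HH(\theta,K')$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ solve $\partial_tZ=\Delta Z+\sqrt\eps\,\xi_\delta$ with $Z_0=0$. The maximum principle for $\Phi-Z$ gives $|\Phi_t(\phi)|\lesssim\Xi\,t^{-1/2}$ for all $t\le\theta$ and all $\phi$, where $\Xi=1+\sqrt{\theta|\nu|}+\sqrt\theta\sup_{t\le\theta}\|Z_t\|_\infty$. The function $D^k\Phi_t[\psi_I]$ solves a linear heat equation with potential $\nu-3\Phi_t^2\le|\nu|$. Its source consists of products of three derivatives of $\Phi_t$ of order less than $k$. By Lemma~\ref{le:trees}(a) and induction on $k$, if $\theta|\nu|\le1$, the source is $O(\Xi^{k-1}t^{-1/2}\CS_t^I)$ and the solution is $O(\Xi^{k-1}\CK^I_t)$. Since $\E\,\Xi^8\to1$ as $\theta\to0$, this proves (a).

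For $k\ge1$, (b) follows from \eqref{e:chain} and Lemma~\ref{le:trees}(b). For $k=0$, note that $w_{2t}(\phi)=w'_t(\Phi_t(\phi))-w'_t(X_t)$, where $w'_t$ is an independent copy of $w_t$.

For (c), let $\mathsf A=\sup_{t\le\theta}|w_t|_{5,t}$, which is finite by (a) and (b). Fix $t\le\theta$ and $\alpha\in(0,1)$, and put $s_i=(1+\alpha)^{-i}t$. Then
\[
D^5\Phi_t=D\Phi_{s_m,t}[D^5\Phi_{s_m}]+\sum_{i=1}^mD\Phi_{s_{i-1},t}[F_i]\;,
\]
where $F_i$ collects the terms with $j\ge2$ blocks in the chain rule for $\Phi_{s_i,s_{i-1}}\circ\Phi_{s_i}$. Among these, only the term with $j=5$ contains a fifth derivative. By \eqref{e:chain} and Lemma~\ref{le:trees}(c),
\[
\|F_i\|_{L^{8/5}(\PP)}\lesssim_K(\mathsf A\alpha^2+1)\sqrt{s_i}\;g_{\alpha s_i}*\CS^I_{s_i}\;.
\]
We bound $D\Phi_{s_{i-1},t}$ conditionally on the past and apply Lemma~\ref{le:trees}(a), using $\alpha\sum_i\sqrt{s_i}\,g_{s_i}\lesssim\ell_t$. For large $m$ the first term is controlled by (a). This gives $\mathsf A\lesssim_K\alpha\mathsf A+1/\alpha$, and it remains to choose $\alpha$ small.
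\end{proof}

The pathwise bounds in the proof of (a) hold on all of $(0,T]$, with constants that depend on the parameters and are locally uniform in $\nu$. They justify all exchanges of derivatives, limits and expectations below.

\subsection{Fluctuations}
Write $\xi\,dt=dW$. The Malliavin derivative of $\Phi_t$ at $(s,y)$ is $\sqrt\eps\,D\Phi_{s,t}(\Phi_s)[\rho^y]$. The Clark--Ocone formula \cite{Nua} and the Markov property therefore give
\begin{equation}\label{e:mart}
U_r\circ\Phi_t=U_{r+t}+\sqrt\eps\int_0^tDU_{r+t-s}(\Phi_s)[\rho_\delta*dW_s]\;,\qquad r\ge0\;.
\end{equation}
Set $\Gamma_r=\eps\int(DU_r[\rho^y])^2\,dy$. It\^o's formula for the cube of this martingale yields
\begin{equation}\label{e:Q}
Q_{t,\tau}:=P_{\tau-t}(U_t^3)-U_\tau^3=3\int_t^\tau P_{\tau-r}(U_r\Gamma_r)\,dr\;.
\end{equation}

\begin{lemma}\label{le:fluct}
If $\HH(\theta,K)$ holds, then for $0\le t<\tau\le\theta$,
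\[
\|w_\tau-U_\tau\|_\tau\lesssim_K\sqrt\lambda\;,\qquad\|\Gamma_\tau\|_\tau\lesssim_K\sqrt\tau\,q(\tau)\;,\qquad\|Q_{t,\tau}\|_\tau\lesssim_K\tau q(t)\;.
\]
\end{lemma}

\begin{proof}
We have $|U_r|_{k,r}\le K$ for $k\le5$, so the second bound is Lemma~\ref{le:noise}(b). By \eqref{e:alg} and \eqref{e:Ps} it follows that $\|Q_{t,\tau}\|_\tau\lesssim_K\int_t^\tau(\tau/r)^{1/2}q(r)\,dr$, which gives the third.

For the first, differentiate \eqref{e:mart} with $r=0$ and $t=\tau$ a total of $k\in\{1,\dots,4\}$ times. As in \eqref{e:chain}, the $L^{8/k}(\PP)$ norm of the integrand at $(s,y)$ is bounded by a multiple of $\sqrt\eps\sum\CK_{\tau-s}[|\rho^y|,\CK_s^{I_1},\dots,\CK_s^{I_j}]$. Since $8/k\ge2$, the Burkholder--Davis--Gundy inequality and Lemmas~\ref{le:noise}(c) and \ref{le:trees}(b) give
\[
|w_\tau-U_\tau|^2_{k,\tau}\lesssim_K\int_0^\tau\omega\big(s\wedge(\tau-s)\big)\,ds\lesssim\lambda\;.
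\]
For $k=0$, the integrand of $w_\tau-U_\tau$ is $\sqrt\eps\,(DU_{\tau-s}(\Phi_s)-DU_{\tau-s}(X_s))[\rho^y]$. For $s\le\tau/2$ we bound the two terms separately. This contributes $\int_{\tau/2}^\tau q\lesssim\lambda/\tau$ to the squared $L^8(\PP)$ norm. For $s>\tau/2$ we use the bound on $D^2U_{\tau-s}$ and $\|w_s\|_{L^8(\PP)}\le Ks^{-1/2}$. By Lemma~\ref{le:noise}(c) this contributes $\tau^{-1}\int_0^\tau\omega\lesssim\lambda/\tau$.
\end{proof}

\subsection{The effective equation}
Fix $M\ge8$ and an integer $N$. Let $t_n=M^{n-N}T$, $\Lambda_0=(0,t_1]$, and $\Lambda_n=(t_n,t_{n+1}]$ for $n\ge1$. We will write the evolution of $U$ in the form
\begin{equation}\label{e:eff}
\partial_\tau U_\tau=\Delta U_\tau+\CJ U_\tau+\mu(\tau)U_\tau-\beta(\tau)U_\tau^3+\CR_\tau\;,
\end{equation}
understood in the mild sense. For $\tau\in\Lambda_n$, the coefficients are constants $\mu(\tau)=\mu_n$ and $\beta(\tau)=\beta_n$, and $\CJ f_\tau=\CJ_nf_\tau$, where
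\[
\CJ_nf_\tau=\sum_{j<n}\frac{c_j}{t_j}\big(G_j*f_{\tau-t_j}-f_\tau\big)\;.
\]
Here $c_j\ge0$, and $G_j$ is the centred Gaussian density with covariance $2t_j(\Id+b_j)$, for a symmetric matrix $b_j$ of operator norm $|b_j|\le1/2$. The operator $\CJ$ absorbs the corrections to $\partial_\tau$ and $\Delta$ generated by renormalisation. Its form is chosen so that the maximum principle survives. We write $\bar c$ for the sum of the $c_j$ that occur in the time interval under consideration.

\begin{lemma}\label{le:FK}
Let $f$ be a bounded mild solution of $\partial_\tau f=\Delta f+\CJ f+\mathsf Vf+F$ on $(0,t]$, with $\mathsf V$ bounded.
\begin{enumerate}
\item[(a)] If $\int_0^t\sup_x\mathsf V_\tau(x)_+\,d\tau\le A$, then $|f_t|\lesssim e^A\big(g_t*|f_0|+\int_0^tg_{t-\tau}*|F_\tau|\,d\tau\big)$.
\item[(b)] If $\mathsf V=0$ and $0\le s<t$, then
\[
\Big|f_t-p_{t-s}*f_s-\int_s^tp_{t-\tau}*F_\tau\,d\tau\Big|\lesssim\bar c\,\Big(\sup_{s/2\le\tau\le s}g_{t-\tau}*|f_\tau|+\int_s^tg_{t-\tau}*|F_\tau|\,d\tau\Big)\;.
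\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start a Markov process at $(t,x)$. Its time coordinate decreases at unit speed, and its space coordinate diffuses with generator $\Delta$. While the time coordinate exceeds $t_{j+1}$, the process also jumps at rate $c_j/t_j$ by $(-t_j,y)$, with $y$ distributed according to $G_j$. Stop it when the time coordinate is at most $s$, with $s=0$ in (a). It then lies in $[s/2,s]$. The Feynman--Kac formula expresses $f_t(x)$ through the value of $f$ at the end point and the integral of $F$ along the path. Each time level is crossed at most once, at unit speed, so the exponential weight is at most $e^A$.

Condition on the path of the time coordinate, and suppose that it visits the level $\tau$ after jumps of total length $J\le t-\tau$. The displacement is then Gaussian, with covariance within $J$ of $2(t-\tau)\Id$. Its density is therefore $O(g_{t-\tau})$, which proves (a). This density differs from $p_{t-\tau}$ by $O\big(\frac J{t-\tau}g_{t-\tau}\big)$. The expected total length of the jumps that start in $[\tau,t]$ is at most $\bar c\,(t-\tau)$, and a given level is jumped over with probability at most $\bar c$. This proves (b).
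\end{proof}

Let $\bar U_t$ be the flow of the deterministic equation $\partial_tv=\Delta v+\bar\mu v-v^3$, where $\bar\mu$ will be specified at each use.

\begin{lemma}\label{le:PDE}
Suppose that \eqref{e:eff} holds on $(0,\theta]$, where $\theta\in\{t_1,\dots,t_N\}$, that $\int_0^\theta|\mu|\le A$, and that
\[
\kappa:=\bar c+\sup_{\tau\le\theta}\big(|\beta(\tau)-1|+\tau\|\CR_\tau\|_\tau\big)+\int_0^\theta\|\CR_\tau\|_\tau\,d\tau\le\frac12\;.
\]
Then the following bounds hold, with constants independent of $M$ and $N$.
\begin{enumerate}
\item[(a)] $\|U_t\|_t\le K_1=K_1(A)$ for $t\le\theta$.
\item[(b)] For $0<s\le t\le\theta$, the map $V_t=\bar U_{t-s}\circ U_s$ satisfies $\|U_t-V_t\|_t\lesssim\kappa+\int_s^t|\mu-\bar\mu|$. If $t\ge3s/2$, then $\|\partial_t^i\nabla_x^mV_t\|_t\lesssim t^{-i-m/2}$ for $i,m\le4$. Here the constants depend on $A$ and on upper bounds for $t/s$ and $t|\bar\mu|$.
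\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity and oddness, $|U_\tau(\phi)|\le f(\tau):=U_\tau(\|\phi\|_\infty)$. The function $f$ is constant in space and bounded near $\tau=0$. Note that $\tau|\mu(\tau)|\le2A$. At a first time at which $f(\tau)=L\tau^{-1/2}$, we would have $\CJ f_\tau\le L\tau^{-3/2}$, and \eqref{e:eff} would give
\[
-L/2\le\tau^{3/2}\dot f(\tau)\le L+2AL-L^3/2+1\;.
\]
This is false for large $L$, which bounds $|U_t|_{0,t}$. For $1\le k\le4$, apply Lemma~\ref{le:FK}(a) to $D^kU_\tau[\psi_I]$, with $\mathsf V=\mu-3\beta U^2\le|\mu|$. By induction on $k$, the source is $O(\tau^{-1/2}\CS_\tau^I+\|\CR_\tau\|_\tau\CK_\tau^I)$, the first term being absent for $k=1$. Now (a) follows from Lemma~\ref{le:trees}(a) and $g_{t-\tau}*\CK^I_\tau\lesssim\CK_t^I$.

The maximum principle and the same induction, started at time $s$, give $\|V_t\|_t\lesssim1$. By Lemma~\ref{le:FK}(b), applied to each $D^kU$,
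\[
\Big\|U_t-p_{t-s}*U_s-\int_s^tp_{t-\tau}*(\bar\mu U_\tau-U_\tau^3)\,d\tau\Big\|_t\lesssim\kappa+\int_s^t|\mu-\bar\mu|\;.
\]
The same expression vanishes for $V$, so \eqref{e:alg} and Gronwall's lemma give the first claim in (b). Next, differentiate Duhamel's formula for $V$ in space, putting one derivative on the heat kernel. By $|\nabla p_r|\lesssim r^{-1/2}g_r$ and \eqref{e:alg}, bounds on $m$ derivatives give bounds on $m+1$ derivatives on a slightly shorter time interval. Time derivatives are read off from the equation.
\end{proof}

\subsection{One renormalisation step}
We now define the coefficients recursively, starting from $\mu_0=\nu$ and $\beta_0=1$. Given $\mu_n$, $\beta_n$ and $\CJ_n$, set
\[
R_{n,\tau}=\E(\nu\Phi_\tau-\Phi_\tau^3)-\CJ_nU_\tau-\mu_nU_\tau+\beta_nU_\tau^3\;,\qquad R_n=R_{n,t_n}\;.
\]
These maps are symmetric, and \eqref{e:eff} holds with $\CR_\tau=R_{n,\tau}$ on $\Lambda_n$. The Markov property gives
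\begin{equation}\label{e:Rtau}
R_{0,\tau}=-Q_{0,\tau}\;,\qquad R_{n,\tau}=P_{\tau-t_n}R_n-\beta_nQ_{t_n,\tau}\quad(\tau\ge t_n)\;.
\end{equation}
In this subsection we write $t=t_n$, $\theta=t_{n+1}$, $s=\theta-t$ and $\varrho=\|R_n\|_t$. By symmetry, $\E\,D^jR_n(X_s)=0$ for $j\in\{0,2\}$, and $\E\,DR_n(X_s)$ is convolution with an even kernel $\pi$ satisfying $|\pi|\le\varrho g_t$. We regard $\pi$ as a function on $[-\frac12,\frac12]^d$ and put
\[
m_n=\int\pi\;,\qquad a_n=\frac12\int y\otimes y\;\pi(y)\,dy-tm_n\Id\;,\qquad\Pi=\frac16\,\E\,D^3R_n(X_s)\;.
\]
The new coefficients are $c_n=2|a_n|$, $b_n=a_n/c_n$ (or $b_n=0$ if $a_n=0$), and
\begin{equation}\label{e:coeff}
\mu_{n+1}=\mu_n+m_n+(c_n-tm_n)\mu_n\;,\qquad\beta_{n+1}=\beta_n+c_n-tm_n-\Pi[1,1,1]\;.
\end{equation}
These definitions make sense for every $\nu$. By dominated convergence, $\mu_n$, $\beta_n$, $c_n$ and $c_nG_n$ depend continuously on $\nu$. Clearly
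\begin{equation}\label{e:incr}
t|m_n|+c_n+|\beta_{n+1}-\beta_n|\lesssim t\varrho\;,\qquad|\mu_{n+1}-\mu_n-m_n|\lesssim t|\mu_n|\varrho\;.
\end{equation}
The new remainder is
\begin{equation}\label{e:Rnew}
R_{n+1}=P_sR_n-\CE_n(U)-\beta_nQ_{t,\theta}\;,
\end{equation}
where
\[
\CE_n(U)=(\mu_{n+1}-\mu_n)U_\theta-(\beta_{n+1}-\beta_n)U_\theta^3+\frac{c_n}t\big(G_n*U_s-U_\theta\big)\;.
\]

\begin{lemma}\label{le:step}
Assume $\HH(\theta,K)$ and the hypotheses of Lemma~\ref{le:PDE}. Then
\[
\theta\|R_{n+1}\|_\theta\le\Big(K_2M^{-1/2}+K_3(\kappa+\sqrt\lambda)\Big)\,t\|R_n\|_t+K_2\theta^2q(t)\;,
\]
where $K_2=K_2(A,K)$ does not depend on $M$, and $K_3=K_3(A,K,M)$.
\end{lemma}

\begin{proof}
Write $O\approx O'$ if
\[
\|O-O'\|_\theta=O_{A,K}(M^{-3/2}\varrho)+O_{A,K,M}\big((\kappa+\sqrt\lambda)\varrho\big)\;.
\]
By \eqref{e:Rnew} and Lemma~\ref{le:fluct}, it suffices to show that $P_sR_n\approx\CE_n(U)$.

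\emph{Expansion in the field.} We have $P_sR_n=\E\,R_n(X_s+w_s)$. Let
\[
\mathsf T(w)=R_n(X_s+w)-\sum_{j\le3}\frac1{j!}D^jR_n(X_s)[w,\dots,w]\;.
\]
By Taylor's formula, $D^i\mathsf T(w)$ is for $i\le4$ a multiple of an average of values of $D^4R_n$, with $w$ inserted in $4-i$ slots. Thus, for $k\le4$, every term of $D^k(\mathsf T\circ w_s)$ is bounded by $\varrho\,\CK_t[|D^{k_1}w_s|,\dots,|D^{k_4}w_s|]$ with $\sum k_i=k$. Since $\sum(k_i\vee1)\le7$, H\"older's inequality and Lemma~\ref{le:trees}(c) give $\|\E\,\mathsf T\circ w_s\|_\theta\lesssim_KM^{-3/2}\varrho$. In the polynomial terms, the same argument and Lemma~\ref{le:fluct} allow us to replace $w_s$ by the deterministic map $U_s$. The terms of even order then have mean zero, so that
\[
P_sR_n\approx\pi*U_s+\Pi[U_s,U_s,U_s]\;.
\]

\emph{Expansion in space and time.} Let $V_\tau=\bar U_{\tau-\theta/2}\circ U_{\theta/2}$ with $\bar\mu=\mu_n$. By Lemma~\ref{le:PDE}(b) and \eqref{e:incr}, we may replace $U$ by $V$ both in the last display and in $\CE_n(U)$. For $\tau\in[s,\theta]$ and $k\le4$, the function $f=D^kV_\tau[\psi_I]$ satisfies $|\nabla^mf|\lesssim\theta^{-m/2}\CK_\theta^I$. For $m\in\{1,3\}$, the difference between $f(x+y)$ and its Taylor polynomial of degree $m-1$ at $x$ is therefore bounded by a multiple of
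\[
(|y|/\sqrt\theta)^m\,\CK_\theta^I(x)\quad\text{if }|y|\le\sqrt\theta\;,\qquad\CK_\theta^I(x+y)+(|y|/\sqrt\theta)^{m-1}\CK_\theta^I(x)\quad\text{otherwise.}
\]
Using this with $m=1$, the weighted bound of Lemma~\ref{le:trees}(c), and $\|V_s-V_\theta\|_\theta\lesssim1/M$, we find
\[
\Pi[V_s,V_s,V_s]\approx\Pi[1,1,1]\,V_\theta^3\;.
\]
Now take $m=3$, use \eqref{e:moment} and the evenness of $\pi$, and expand to first order in time. Since $\partial_\tau V=\Delta V+\mu_nV-V^3$, this gives
\[
\pi*V_s\approx m_nV_\theta-tm_n\partial_\tau V_\theta+(a_n+tm_n\Id):\nabla^2V_\theta=m_n(1-t\mu_n)V_\theta+a_n:\nabla^2V_\theta+tm_nV_\theta^3\;.
\]
The same expansion applies to $G_n$, and $c_n/t\lesssim\varrho$, so that
\[
\frac{c_n}t(G_n*V_s-V_\theta)\approx c_n\big((\Id+b_n):\nabla^2V_\theta-\partial_\tau V_\theta\big)=a_n:\nabla^2V_\theta-c_n\mu_nV_\theta+c_nV_\theta^3\;.
\]
In view of \eqref{e:coeff}, the last three displays give $\pi*V_s+\Pi[V_s,V_s,V_s]\approx\CE_n(V)$.
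\end{proof}

\subsection{Iteration and choice of the counterterm}
Let $\gamma_n=\sum_{j=0}^n2^{j-n}t_j^2q(t_j)$. Since $q$ is decreasing,
\begin{equation}\label{e:gamma}
\sum_{n\le N}\gamma_n\lesssim\lambda\;,\qquad\sum_{n\le N}\frac{\gamma_n}{t_n}\lesssim\int_0^Tq\;.
\end{equation}

\begin{proposition}\label{pr:flow}
For every $A\ge1$ there are $M$, $K$ and $\lambda_0>0$ with the following property. Suppose that $\lambda\le\lambda_0$, and that $N$ is so large that $t_0\le\delta^2$ and $\HH(t_0,K_0)$ holds. If $1\le n\le N$ and $\int_0^{t_n}|\mu|\le A$, then $\HH(t_n,K)$ holds and, for $j<n$ and $\tau\in\Lambda_j$,
\begin{equation}\label{e:flow}
t_j\|R_j\|_{t_j}+t_j\|\CR_\tau\|_\tau+c_j+|\beta_{j+1}-\beta_j|+t_j|\mu_{j+1}-\mu_j|\lesssim_A\gamma_j\;.
\end{equation}
In particular, $\kappa\lesssim_A\lambda$ for $\theta=t_n$.
\end{proposition}

\begin{proof}
The constants are chosen in the following order. Take $K_1$ from Lemma~\ref{le:PDE}, and let $K=K_0\vee(K_1+1)'$ with the notation of Lemma~\ref{le:soft}. Then choose $M$ with $K_2M^{-1/2}\le1/4$. Then choose $K_4\ge K_2M^{d/2}$ so large that $t_0\|R_0\|_{t_0}\le K_4\gamma_0$, which is possible by Lemma~\ref{le:fluct} since $t_0\le\delta^2$. The threshold $\lambda_0$ is chosen last.

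We show by induction on $j\le n$ that $\HH(t_j,K)$ holds and that $t_i\|R_i\|_{t_i}\le K_4\gamma_i$ for $i\le j$. Assume this for some $j<n$. Iterating Lemma~\ref{le:soft}(b) gives $\HH(t_{j+1},\tilde K)$ with a constant $\tilde K=\tilde K(K,M)$. By \eqref{e:Rtau}, \eqref{e:Ps}, Lemma~\ref{le:fluct} and \eqref{e:incr}, the bound \eqref{e:flow} follows for all indices up to $j$. Hence $\kappa\lesssim_A\lambda$ for $\theta=t_{j+1}$.

If $\lambda_0$ is small, Lemma~\ref{le:PDE} now gives $\|U_t\|_t\le K_1$ for $t\le t_{j+1}$. Lemma~\ref{le:fluct}, applied with $\tilde K$, gives $\|w_t\|_t\le K_1+1$. By Lemma~\ref{le:soft}(c) we recover $\HH(t_{j+1},K)$. Finally, Lemma~\ref{le:step} yields
\[
t_{j+1}\|R_{j+1}\|_{t_{j+1}}\le\tfrac12K_4\gamma_j+K_2M^{d/2}\,t_{j+1}^2q(t_{j+1})\le K_4\gamma_{j+1}\;.\qedhere
\]
\end{proof}

From now on, implicit constants may depend on $A$.

\begin{proposition}\label{pr:tune}
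Let $\bar C>0$ and $A=\bar CT_0+1$. If $\lambda$ is small enough, there are $N$ and a compact interval $\CN$ such that Proposition~\ref{pr:flow} applies with $n=N$ for every $\nu\in\CN$, and $\nu\mapsto\mu_N$ maps $\CN$ onto $[-\bar C,\bar C]$. For $\nu\in\CN$ one has $\int_0^T|\mu-\mu_N|\lesssim\lambda$.
\end{proposition}

\begin{proof}
Let $e_j\asymp\gamma_j/t_j$ be the bound on $|\mu_{j+1}-\mu_j|$ given by \eqref{e:flow}, and put $\mu_n^*=\bar C+\sum_{j=n}^{N-1}e_j$. By \eqref{e:gamma}, $\mu_0^*$ is bounded uniformly in $N$. We can thus fix $N$ such that $t_0\le\delta^2$ and $\HH(t_0,K_0)$ holds for all $\nu\in\CN_0:=[-\mu_0^*,\mu_0^*]$.

Suppose that $n<N$ and that $\CN_0\supset\dots\supset\CN_n$ are compact intervals with $\mu_j(\CN_j)=[-\mu_j^*,\mu_j^*]$. On $\CN_n$ we have
\[
\int_0^{t_{n+1}}|\mu|\le\bar CT+\sum_je_jt_{j+1}\le\bar CT+O(\lambda)\le A\;,
\]
so that $|\mu_{n+1}-\mu_n|\le e_n$. Where $\mu_n=\pm\mu_n^*$ we therefore have $\pm\mu_{n+1}\ge\mu_{n+1}^*$. By continuity, $\mu_{n+1}$ maps some compact interval $\CN_{n+1}\subset\CN_n$ onto $[-\mu_{n+1}^*,\mu_{n+1}^*]$. Take $\CN=\CN_N$. The last claim follows from $\int_0^T|\mu-\mu_N|\le\sum_je_jt_{j+1}$.
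\end{proof}

\subsection{Linear response}
We remain in the situation of Proposition~\ref{pr:flow}, and all times are at most $t_n$. Lemma~\ref{le:FK}(b) with $s=0$ gives, for every $\phi$,
\begin{equation}\label{e:DU}
\big|DU_r(\phi)[\psi]-p_r*\psi\big|\lesssim\Big(\lambda+\int_0^r|\mu|\Big)g_r*|\psi|+\int_0^rg_{r-\tau}*\big(U_\tau(\phi)^2\;g_\tau*|\psi|\big)\,d\tau\;.
\end{equation}
We also have the following regularity in time, after decreasing $\lambda_0$ if necessary.

\begin{lemma}\label{le:time}
For $\varphi\in\CC^2(\T^d)$, the function $f_\tau=\langle DU_\tau(\phi)[\psi],\varphi\rangle$ satisfies $|f_\tau|+\tau|\dot f_\tau|\lesssim\|\psi\|_1\|\varphi\|_{\CC^2}$.
\end{lemma}

\begin{proof}
The bound on $f$ follows from $|U_\tau|_{1,\tau}\le K$. Since $|G_j*\varphi-\varphi|\lesssim t_j\|\varphi\|_{\CC^2}$, \eqref{e:eff} gives $\dot f_\tau=\sum_j\frac{c_j}{t_j}(f_{\tau-t_j}-f_\tau)+O(\tau^{-1}\|\psi\|_1\|\varphi\|_{\CC^2})$. In particular $\sup_\sigma\sigma|\dot f_\sigma|$ is finite. The sum is at most $2\bar c\,\tau^{-1}\sup_\sigma\sigma|\dot f_\sigma|$ and can be absorbed.
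\end{proof}

For symmetric $O$, let $\LL(O)=DO(0)[1]\in\R$. Put $\chi(t)=\LL(U_t)$ and
\[
\zeta(t)=\sqrt\lambda+\int_0^t|\mu|\;,\qquad\bar q(t)=\eps\|\rho_\delta*p_t\|_2^2=\eps\sum_{k\in\mathbf Z^d}|\hat\rho(\delta k)|^2e^{-8\pi^2|k|^2t}\asymp q(t)\;.
\]
In the next lemma, $t_{-1}$ stands for $0$.

\begin{lemma}\label{le:first}
For $\tau\in\Lambda_j$ and $s\ge0$ with $\tau+s\le t_n$, and with $\zeta=\zeta(\tau+s)$, one has
\begin{align}
\LL\big(P_s(U_\tau^3)\big)&=\big(3+O(\zeta)\big)\int_\tau^{\tau+s}\bar q\;,\label{e:L1}\\
\LL(P_s\CR_\tau)&=-3\int_{t_{j-1}}^\tau\bar q+O(\zeta\gamma_j/t_j)\;,\label{e:L2}\\
\mu_{j+1}-\mu_j&=-3\int_{t_{j-1}}^{t_j}\bar q+O\big(\zeta(t_{j+1})\gamma_j/t_j\big)\;.\label{e:L3}
\end{align}
\end{lemma}

\begin{proof}
In each estimate below, $\zeta$ is evaluated at the total time involved. With $\Psi_s=D\Phi_s(0)[1]$ we have $\LL(P_sO)=\E\,DO(X_s)[\Psi_s]$. By \eqref{e:mart},
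\[
\|U_r(X_s)\|_{L^8(\PP)}^2\lesssim\int_r^{r+s}q\;.
\]
The right hand side is at most $\lambda/r$, and its integral in $r$ is at most $\lambda$. By \eqref{e:DU}, the kernel of $DU_r(X_s)$ is therefore $p_r+O(\zeta g_r)$ in $L^4(\PP)$. Taking $s=0$ gives $\chi=1+O(\zeta)$, so that $\Psi_s=1+O(\zeta)$ in $L^8(\PP)$ by Lemma~\ref{le:fluct}. It follows that, in $L^4(\PP)$,
\[
DU_r(X_s)[\Psi_s]=1+O(\zeta)\;,\qquad\Gamma_r(X_s)=(1+O(\zeta))\,\bar q(r)\;.
\]
Since $\E\,U_\tau(X_s)^2=\int_0^s\E\,\Gamma_{\tau+s-\sigma}(X_\sigma)\,d\sigma$, this proves \eqref{e:L1}. Moreover, $\E|U_r(X_s)D\Gamma_r(X_s)[\Psi_s]|\lesssim\sqrt\lambda\,q(r)$ by Lemma~\ref{le:fluct}. Hence \eqref{e:Q} gives
\begin{equation}\label{e:LQ}
\LL(P_sQ_{t,\tau})=\big(3+O(\zeta)\big)\int_t^\tau\bar q\;.
\end{equation}

Let $\sigma=t_{j+1}-t_j$. We have $X_{s+\sigma}=X'_\sigma+w'_\sigma(X_s)$, where primes denote an independent copy of the flow. By Lemma~\ref{le:fluct} and the bound on $U_\sigma(X_s)$, the second term is $O(\sqrt{\lambda/t_j})$ in $L^8(\PP)$. Using the bounds on $DR_j$ and $D^2R_j$, we obtain
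\begin{equation}\label{e:Lm}
\LL(P_{s+\sigma}R_j)=m_j+O(\zeta\gamma_j/t_j)\;.
\end{equation}
The same formula holds for $\LL(P_s\CE_j(U))$, by \eqref{e:incr}, \eqref{e:L1}, $\chi=1+O(\zeta)$ and $t_j|\mu_j|\le\zeta$. Thus \eqref{e:Rnew} and \eqref{e:LQ} yield, after a shift of the index,
\[
\LL(P_sR_j)=-3\int_{t_{j-1}}^{t_j}\bar q+O(\zeta\gamma_j/t_j)\;.
\]
For $j=0$ this follows directly from \eqref{e:LQ}. Together with \eqref{e:Rtau} and \eqref{e:LQ} it gives \eqref{e:L2}. Comparing it with \eqref{e:Lm} at $s=0$, and using \eqref{e:incr}, gives \eqref{e:L3}.
\end{proof}

\section{Large deviations for the stochastic Allen--Cahn equation}\label{s:LDP}

Fix $d\ge3$, $T>0$, $C\in\R$ and $\eta<1-d/2$. Let $\CC^\eta$ be the closure of the smooth functions in the Besov space $B^\eta_{\infty,\infty}(\T^d)$, and let $\CX=\CC([0,T],\CC^\eta)$. We define $\II_C$ on $\CX$ by \eqref{e:rate} if $u(0)=u_0$, $u\in L^3([0,T]\times\T^d)$, and the distribution in brackets belongs to $L^2$. Otherwise $\II_C(u)=\infty$. A family $u^{(\eps)}$ satisfies the large deviation principle with rate function $\II$ if $\II$ has compact sublevel sets and, for every Borel set $F\subset\CX$,
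\[
-\inf_{F^\circ}\II\le\liminf_{\eps\to0}\eps\log\PP(u^{(\eps)}\in F)\le\limsup_{\eps\to0}\eps\log\PP(u^{(\eps)}\in F)\le-\inf_{\bar F}\II\;.
\]
Let $c_\rho=\int_{\R^d}|\hat\rho(k)|^2(8\pi^2|k|^2)^{-1}dk$. Throughout, $\delta=\delta(\eps)>0$ tends to $0$ with $\eps$.

\begin{theorem}\label{thm:main1}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] One has $\eps B_{\delta(\eps)}\to0$.
\item[(ii)] There are constants $\nu_\eps$ such that, for every $u_0\in\CC(\T^d)$, the solutions of \eqref{e:AC} with $\nu=\nu_\eps$ satisfy the large deviation principle in $\CX$ with rate function $\II_C$.
\item[(iii)] There are constants $\nu_\eps$ and a non-zero $u_0\in\CC(\T^d)$ such that the solutions of \eqref{e:AC} with $\nu=\nu_\eps$ converge in probability in $\CX$ to the solution of $\partial_tu=\Delta u+Cu-u^3$ with $u(0)=u_0$.
\end{enumerate}
If they hold, the constants in (ii) can be chosen with $\nu_\eps=C+(3c_\rho+o(1))\,\eps\delta^{2-d}$.
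\end{theorem}

Since $\II_C$ vanishes only at the deterministic solution, (ii) implies (iii). The other two implications are proved below.

\subsection{The controlled equation}
Let $\CB$ be any closed ball of $L^2([0,T]\times\T^d)$, with the weak topology. For $h\in\CB$, let $\bar u^h$ solve
\begin{equation}\label{e:skel}
\partial_t\bar u=\Delta\bar u+C\bar u-\bar u^3+h\;,\qquad\bar u(0)=u_0\;.
\end{equation}
By the theory of monotone operators \cite{Lio}, there is a unique solution in $\CC_tL^2_x\cap L^2_tH_x^1\cap L^4_{t,x}$, and it satisfies the energy identity. The next lemma is essentially contained in \cite{CD}.

\begin{lemma}\label{le:skel}
The map $(u_0,h)\mapsto\bar u^h$ is continuous from $E\times\CB$ to $\CX$, and $\II_C(u)=\inf\{\frac12\|h\|_2^2:\bar u^h=u\}$.
\end{lemma}

\begin{proof}
By the energy estimate and the Aubin--Lions lemma, solutions with bounded data lie in a compact subset of $L^2_{t,x}$. Two solutions satisfy
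\[
\sup_t\|\bar u_t-\bar u'_t\|_2^2\lesssim\|u_0-u_0'\|_2^2+\sup_t\Big|\int_0^t\langle h_s-h'_s,\bar u_s-\bar u'_s\rangle\,ds\Big|\;.
\]
Weak convergence is uniform on compact sets, so the map is continuous into $\CC_tL^2_x$. By comparison, $|\bar u_t|\lesssim\|u_0\|_\infty+\int_0^tp_{t-s}*|h_s|\,ds$. Hence $g_{l^2}*|\bar u_t|\lesssim l^{1-d/2}$ for $l\le1$, and $\bar u_t$ is bounded in $B^{1-d/2}_{\infty,\infty}$. Continuity into $\CX$ follows by interpolation.

If $\II_C(u)<\infty$, then $u\in L^3$ solves \eqref{e:skel} in the sense of distributions for some $h\in L^2$. The difference $f=u-\bar u^h$ solves a heat equation with zero initial datum and integrable source. Kato's inequality gives $\|f_t\|_1\le|C|\int_0^t\|f_s\|_1\,ds$, so that $u=\bar u^h$.
\end{proof}

We use the criterion of Budhiraja and Dupuis \cite{BD,BDM} in the following form. Suppose that, for every ball $\CB$, the map $h\mapsto\bar u^h$ is continuous from $\CB$ to $\CX$. Suppose also that, for every family $h=h^{(\eps)}$ of predictable $\CB$-valued processes, the solution $u$ of \eqref{e:AC} with $W$ replaced by $W+\eps^{-1/2}\int_0^\cdot h_s\,ds$ satisfies
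\begin{equation}\label{e:goal}
u-\bar u^h\to0\quad\text{in probability in }\CX\;.
\end{equation}
Then the large deviation principle holds with rate function $\inf\{\frac12\|h\|_2^2:\bar u^h=u\}$.

\subsection{Sufficiency}
Assume (i). We apply Section~\ref{s:flow} with $2T$ in place of $T$, so that $\lambda\to0$, and take $\CN$ from Proposition~\ref{pr:tune} for some $\bar C>|C|$.

\begin{proposition}\label{pr:LDP}
If $\nu_\eps\in\CN$ and $\mu_N\to C$, then the large deviation principle holds with rate function $\II_C$ for every $u_0\in E$.
\end{proposition}

\begin{proof}
We have to prove \eqref{e:goal}. Constants may now depend on $u_0$ and $\CB$. We take $\bar\mu=C$ in the definition of $\bar U$, and note that $\kappa+\int_0^{2T}|\mu-C|\to0$. By Girsanov's theorem, the almost sure identity \eqref{e:mart} remains valid for the shifted noise. Thus, for $r,t\in[0,T]$,
\begin{equation}\label{e:rep}
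U_r(u_t)=U_{t+r}(u_0)+z_{r,t}\;,\qquad z_{r,t}=\int_0^tDU_{t+r-s}(u_s)\big[\rho_\delta*(h_s\,ds+\sqrt\eps\,dW_s)\big]\;.
\end{equation}

\emph{Step 1: the mean.} Odd maps vanish at $0$, so the bounds on first derivatives give $|U_\tau(u_0)|\lesssim1$ and $|\CR_\tau(u_0)|\lesssim\|\CR_\tau\|_\tau$. By Lemma~\ref{le:FK}(b) with $s=0$ and Gronwall's lemma, $U_t(u_0)\to\bar U_t(u_0)$ uniformly on $[0,2T]\times\T^d$.

\emph{Step 2: tightness.} For a smooth $\varphi$ we have $|DU_\tau(\phi)^*\varphi|\lesssim g_\tau*|\varphi|$, uniformly in $\phi$. By Lemma~\ref{le:time}, also $|(DU_{\tau+r}(\phi)-DU_\tau(\phi))^*\varphi|\lesssim(1\wedge r/\tau)\|\varphi\|_{\CC^2}$. The inequalities of Cauchy--Schwarz and Burkholder--Davis--Gundy then give, for every $p<\infty$,
\begin{equation}\label{e:inc}
\|\langle z_{r,t}-z_{0,t},\varphi\rangle\|_{L^p(\PP)}+\|\langle z_{0,(t+r)\wedge T}-z_{0,t},\varphi\rangle\|_{L^p(\PP)}\lesssim_p\sqrt r\,\|\varphi\|_{\CC^2}\;.
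\end{equation}
Let $\varphi$ be a Littlewood--Paley kernel at length scale $l$, centred at $x$. Then $|\varphi|\lesssim g_{l^2}(\cdot-x)$ and $\|\varphi\|_{\CC^2}\lesssim l^{-d-2}$, and the same inequalities give $\|\langle z_{0,t},\varphi\rangle\|_{L^p(\PP)}\lesssim_pl^{1-d/2}$. Interpolate between this bound and \eqref{e:inc}, and apply Besov embedding and Kolmogorov's criterion. This shows that $z_{0,\cdot}$ is bounded in probability in $\CC^\alpha([0,T],\CC^{\eta'})$, for some $\alpha>0$ and $\eta'>\eta$. By Step~1 and Lemma~\ref{le:skel}, $u-\bar u^h$ is tight in $\CX$. It remains to show that $\langle u_t-\bar u_t^h,\varphi\rangle\to0$ in probability for fixed $t$ and $\varphi$.

\emph{Step 3: a smoothed process.} Fix $r\in(0,T]$ and set
\[
v_t=U_r(u_t)\;,\qquad k_s=DU_r(u_s)[\rho_\delta*h_s]\;.
\]
Then $\|k_s\|_2\lesssim\|h_s\|_2$ and $\|k_s\|_\infty\lesssim_r\|h_s\|_2$. By Lemma~\ref{le:PDE}(b), $\|U_{\tau+r}-\bar U_\tau\circ U_r\|_{\tau+r}\to0$ uniformly in $\tau\le T$. The stochastic integral in \eqref{e:rep} has variance $O_r(\eps)$. Therefore
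\[
v_t=\bar U_t(v_0)+\int_0^tD\bar U_{t-s}(v_s)[k_s]\,ds+e_t\;,\qquad\sup_{t\le T}\E\|e_t\|_2^2\to0\;.
\]
Let $\bar v$ solve \eqref{e:skel} with datum $v_0$ and control $k$. Differentiating $s\mapsto\bar U_{t-s}(\bar v_s)$ shows that $\bar v$ satisfies the same equation with $e=0$. Lemma~\ref{le:soft} applies equally without noise, so Lemma~\ref{le:noise}(a) gives $\|D^2\bar U_\tau[k_s,\psi]\|_2\lesssim\|k_s\|_\infty\|\psi\|_2$. By Cauchy--Schwarz in time,
\[
\|v_t-\bar v_t\|_2^2\lesssim_r\|e_t\|_2^2+\int_0^t\|v_s-\bar v_s\|_2^2\,ds\;.
\]
Hence $\E\|v_t-\bar v_t\|_2^2\to0$.

\emph{Step 4: removing the smoothing.} By \eqref{e:rep}, $\E\|U_\tau(u_s)\|_2^2\lesssim1+\int_\tau^{2T}q$. The integral of this bound over $\tau\le r$ is $O(r+\lambda)$. Let
\[
n_s(y)=\int\big|DU_r(u_s)(x,y)-p_r(x-y)\big|\,dx\;,
\]
where $DU_r(u_s)$ is identified with its kernel. Then $n_s\lesssim1$, and $\E\|n_s\|_1\lesssim r+\lambda$ by \eqref{e:DU}. Thus $\E\|n_s\|_2^2\lesssim r+\lambda$ and
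\[
\E\|k-p_r*\rho_\delta*h\|_{L^1_{t,x}}\lesssim\sqrt{r+\lambda}\;.
\]
Now let first $\eps\to0$ and then $r\to0$. The controls $k$ and $h$ lie in a fixed ball, and their distance in its weak topology tends to $0$ in probability. By Step~1, $v_0\to u_0$ in $E$. Lemma~\ref{le:skel} and compactness of the ball give $\bar v-\bar u^h\to0$ in probability. Finally, $\langle u_t-v_t,\varphi\rangle\to0$ in probability by \eqref{e:inc} and Step~1. Together with Step~3, this proves the claim.
\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
For small $\eps$, choose $\nu_\eps\in\CN$ with $\mu_N=C$, and apply Proposition~\ref{pr:LDP}. To find the size of $\nu_\eps$, sum \eqref{e:L3} over $j<N$, using $\zeta(t)\lesssim\sqrt\lambda+t$ and \eqref{e:gamma}. This gives
\[
\nu-\mu_N=3\int_0^{t_{N-1}}\bar q+O\Big(\lambda+\sqrt\lambda\int_0^{2T}q\Big)\;.
\]
Here $t_{N-1}=2T/M$ is fixed, so a Riemann sum approximation shows that the first integral is $(c_\rho+o(1))\eps\delta^{2-d}$. Since $B_\delta=o(\delta^{2-d})$, we conclude that, uniformly over $\nu\in\CN$,
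\begin{equation}\label{e:nu}
\nu=\mu_N+(3c_\rho+o(1))\,\eps\delta^{2-d}\;.\qedhere
\end{equation}
\end{proof}

\subsection{Necessity}
The idea is to compare the response to a small constant perturbation at time $0$, when the solution has no fluctuations, with the response slightly later, when it does. The two differ by an amount of order $\lambda$, whatever the value of $\nu$.

\begin{proof}[Proof that (iii) implies (i)]
Suppose that (iii) holds and that $\eps B_\delta$ is bounded below along a sequence $\eps\to0$. Fix a small $\lambda>0$ and define $T_\eps$ by $\int_0^{T_\eps}tq(t)\,dt=\lambda$. Since $\int_s^Ttq(t)\,dt\to0$ for each fixed $s>0$, such a time exists and $T_\eps\to0$. We apply Section~\ref{s:flow} with $T_\eps$ in place of $T$, with $\nu=\nu_\eps$ and with $A=1$. Choose $N$ as in Proposition~\ref{pr:flow}, and so large that $|\nu|t_1\le1$. Let $n\le N$ be maximal with $\int_0^{t_n}|\mu|\le1$.

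We first claim that
\begin{equation}\label{e:chi}
\sup_{t\le t_n}|\chi(t)-1|\to0\;.
\end{equation}
Indeed, the bound on $D^2U_t$ gives $U_t(u_0)=DU_t(0)[u_0]+O(\sqrt t)$. The bound on $DU_t$ and the uniform continuity of $u_0$ then give $U_t(u_0)=\chi(t)u_0+o(1)$, uniformly in $t\le t_n$. Choose a smooth $\varphi$ with $\langle u_0,\varphi\rangle\ne0$. By \eqref{e:mart}, $\langle u_t-U_t(u_0),\varphi\rangle$ has second moment $O(\eps)$. By (iii), $\sup_{t\le T_\eps}|\langle u_t-u_0,\varphi\rangle|\to0$ in probability. This proves \eqref{e:chi}.

Applying $\LL\circ P_s$ to \eqref{e:eff} gives, for $\tau+s\le t_n$ and $\chi_s=\chi(\cdot+s)$,
\begin{equation}\label{e:chieq}
\dot\chi_s(\tau)-\CJ\chi_s(\tau)=\mu(\tau)\chi_s(\tau)-\beta(\tau)\,\LL\big(P_s(U_\tau^3)\big)+\LL(P_s\CR_\tau)\;.
\end{equation}
The integral of the left hand side over any interval is at most $(2+2\bar c)\sup|\chi-1|=o(1)$ in absolute value.

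Take $s=0$, in which case the cubic term vanishes, and integrate over $\Lambda_{n-1}$. This gives $t_n|\mu_{n-1}|\lesssim\lambda$ for small $\eps$. By the bound on $\mu_{j+1}-\mu_j$ in \eqref{e:flow}, it follows that $\sum_{j\le n}|\mu_j|t_{j+1}\lesssim\lambda$. If $\lambda$ is small, the maximality of $n$ forces $n=N$. Moreover $\zeta(T_\eps)\lesssim\sqrt\lambda$.

Now let $s=T_\eps/2$, subtract from \eqref{e:chieq} the same identity with $s=0$, and integrate over $\tau\in(0,s)$. By \eqref{e:chi}, \eqref{e:L2} and \eqref{e:gamma},
\[
\int_0^s\beta(\tau)\,\LL\big(P_s(U_\tau^3)\big)\,d\tau=\int_0^s\big(\LL(P_s\CR_\tau)-\LL(\CR_\tau)\big)\,d\tau+o(1)=O(\lambda^{3/2})+o(1)\;.
\]
By \eqref{e:L1}, the left hand side is bounded below by a positive multiple of
\[
\int_0^s\!\int_\tau^{\tau+s}q(r)\,dr\,d\tau\ge\int_0^srq(r)\,dr\ge\frac\lambda4\;.
\]
Letting $\eps\to0$ gives $\lambda\lesssim\lambda^{3/2}$, which is false if $\lambda$ was chosen small enough.
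\end{proof}

\subsection{The equation without counterterm}

\begin{theorem}\label{thm:main2}
Suppose that $\eps\delta^{2-d}\to\vartheta\in[0,\infty)$. Then, for every $u_0\in\CC(\T^d)$, the solutions of \eqref{e:AC} with $\nu=C$ satisfy the large deviation principle in $\CX$ with rate function $\II_{C-3c_\rho\vartheta}$.
\end{theorem}

\begin{proof}
Condition (i) holds. Take $\bar C>|C-3c_\rho\vartheta|$ in Proposition~\ref{pr:tune}. By \eqref{e:nu}, the interval $\CN$ contains points $\pm\bar C+3c_\rho\vartheta+o(1)$, and hence contains $C$ for small $\eps$. For $\nu=C$, \eqref{e:nu} gives $\mu_N\to C-3c_\rho\vartheta$. The claim follows from Proposition~\ref{pr:LDP}.
\end{proof}

\begin{remark}
The results of Section~\ref{s:flow} require $\lambda$ to be small, but not to vanish. For $d\ge5$ they therefore hold at a fixed small value of the coupling $\eps\delta^{4-d}$, uniformly in $\delta$. We do not identify the large deviations when $\eps B_\delta$ has a positive limit. The obstruction found above is an initial layer, related to the divergence at time zero discussed in \cite[Remark~1.5]{Fer}. Formal perturbation theory suggests that the coefficient of the cubic term also changes in this regime, so that a time-dependent counterterm would not restore $\II_C$ either. We have not proved this.
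\end{remark}

\end{document}
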